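\documentclass{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\renewcommand{\le}{\leqslant}
\renewcommand{\preceq}{\preccurlyeq}
\newcommand{\cmp}{\mathbin{;}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Dq}{\mathbf{Dq}}

\begin{document}

\title{Distributive quasi relation algebras from two involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{06F05, 03B47, 03G10}
\keywords{quasi relation algebra, FL-algebra, converse, representability}

\begin{abstract}
The definition of a representable distributive quasi relation algebra rests on
a theorem of Craig and Robinson: given suitable symmetries of a poset, the
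up-sets of a partially ordered equivalence relation form such an algebra. We
give a short, self-contained proof. The symmetries supply two involutions of the
lattice of up-sets, a negation and a converse. The linear negations are the two
composites of these involutions, and the axioms follow by cancellation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Since the work of J\'onsson and Tarski~\cite{JT48} in 1948, a central question
about relation algebras has been which of them can be realised by binary
relations. In 2013, Galatos and Jipsen~\cite{GJ13} introduced the wider class of
quasi relation algebras, whose lattices need not be Boolean. To ask the same
question for this class one first needs concrete algebras. In the distributive
case these were found by Craig and Robinson~\cite{CR25}. Their main
theorem~\cite[Theorem~3.15]{CR25} builds a distributive quasi relation algebra
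from a poset, an equivalence relation $E$, an order automorphism $\alpha$ and a
self-inverse dual order automorphism $\beta$ with
$\beta=\alpha\cmp\beta\cmp\alpha$.

The proof in~\cite{CR25} is carried out in the calculus of relations. A series
of lemmas gives rules for moving complements past bijections, computes the two
linear negations, and yields an involutive FL-algebra. The four remaining axioms
are then checked separately, in some thirty equational steps. Later papers quote
the result (see~\cite[Theorem~17]{CR26} and~\cite[Theorem~2.2]{MR26}), and we
have not found a shorter proof in the literature. A second route is offered by
the frames of Craig, Jipsen and Robinson~\cite{CJR24,CJR25}. It would require
checking the nine frame conditions for $E$, in addition to proving that the
complex algebra of a frame is a quasi relation algebra. For the part of the
theorem that does not involve $\beta$, the closest earlier work is by
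Santocanale~\cite[Section~3]{San21}, who showed that the dualising weakening
relations on a poset correspond to its automorphisms.

Our proof starts from the observation that $\beta=\alpha\cmp\beta\cmp\alpha$
says exactly that $\gamma=\alpha\cmp\beta$ is self-inverse. The converse of an
up-set need not be an up-set, but it becomes one when its points are relabelled
by $\gamma$. This gives an involution $^\dagger$ that reverses composition, and
comparing two definitions shows that
\[
R\cmp S\subseteq 0 \quad\Longleftrightarrow\quad R^\dagger\subseteq S'.
\]
Hence ${\sim}R=(R^\dagger)'$ and $-R=(R')^\dagger$, after which each axiom takes
at most a line. We need no formula for the residuals, no rules for the
complement of a composite, and no separate proof of involutivity.

Section~\ref{sec:qRAs} contains the definitions and the cancellation argument.
The theorem is proved in Section~\ref{sec:construct}. Its whole proof consists
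of Lemmas~\ref{lem:two}, \ref{lem:RL} and~\ref{lem:zero} and the proof of
Theorem~\ref{thm:main}, and it uses no result from the literature. As
supplements, we recover the periodicity theorem of~\cite{CR25} in
Proposition~\ref{prop:period}, and the equivalence of the two definitions of
representability in Section~\ref{sec:rep}. Section~\ref{sec:conclusions} has
some closing comments.

\section{Quasi relation algebras}\label{sec:qRAs}

We follow the terminology of~\cite{GJ13,CR25}. A \emph{residuated lattice} is a
lattice with a monoid structure $\langle A,\cdot,1\rangle$ and operations
$\backslash$ and $/$ for which
\[
a\cdot b\le c \quad\Longleftrightarrow\quad b\le a\backslash c
\quad\Longleftrightarrow\quad a\le c/b .
\]
Choosing any element $0$ makes it an \emph{FL-algebra}, in which one writes
\[
{\sim}a=a\backslash 0,\qquad -a=0/a,\qquad a+b={\sim}(-b\cdot -a).
\]
The operations $\sim$ and $-$ are the \emph{linear negations}. The algebra is an
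\emph{InFL-algebra} if they are mutually inverse, and it is \emph{cyclic} if
they are equal. By an \emph{involution} we mean a map that is its own inverse. A
\emph{quasi relation algebra} (qRA) is an FL-algebra with an involution $'$ such
that
\[
\mathsf{(Dm)}\ \ (a\vee b)'=a'\wedge b',\qquad
\mathsf{(Di)}\ \ ({\sim}a)'=-(a'),\qquad
\mathsf{(Dp)}\ \ (a\cdot b)'=a'+b'.
\]
A qRA with a distributive lattice is called a DqRA.

The idea of treating $({\sim}a)'$ as the converse of $a$, and of relating the
axioms above to the laws of converse, is due to Galatos and Jipsen~\cite{GJ13}.
We use it in the opposite direction, starting from the converse and deriving the
linear negations. Condition~(ii) below is modelled on the fact that $R\cmp S$
misses the diagonal exactly when the converse of $R$ misses $S$.

\begin{lem}\label{lem:two}
Let $\mathbf A$ be an FL-algebra with an order-reversing involution $'$ and an
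order-preserving involution $^\dagger$. Suppose that for all $a,b\in A$:
\begin{enumerate}[\normalfont (i)]
\item $(a\cdot b)^\dagger=b^\dagger\cdot a^\dagger$;
\item $a\cdot b\le 0$ if and only if $a^\dagger\le b'$.
\end{enumerate}
Then $\mathbf A$ is an InFL-algebra, and together with $'$ it is a qRA.
\end{lem}

\begin{proof}
The inequality $a^\dagger\le b'$ is equivalent to $b\le(a^\dagger)'$, and also
to $a\le(b')^\dagger$. So (ii) says that
\[
{\sim}a=(a^\dagger)' \qquad\text{and}\qquad -b=(b')^\dagger .
\]
These maps are mutually inverse, and $({\sim}a)'=a^\dagger=-(a')$, which is
\textsf{(Di)}. Using this and (i) we obtain \textsf{(Dp)}:
\[
a'+b'={\sim}(b^\dagger\cdot a^\dagger)={\sim}\big((a\cdot b)^\dagger\big)
=(a\cdot b)'.
\]
Finally, an order-reversing involution of a lattice turns joins into meets,
which is \textsf{(Dm)}.
\end{proof}

\section{Concrete distributive quasi relation algebras}\label{sec:construct}

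Throughout this section $\mathbf X=(X,\le)$ is a poset and $E$ is an equivalence
relation on $X$ that contains $\le$.

\subsection{Binary relations}

For $R,S\subseteq E$ we write $R^c=E\setminus R$ for the complement,
$R^\smile$ for the converse, and
\[
R\cmp S=\{\,(x,z)\mid (x,y)\in R\text{ and }(y,z)\in S\text{ for some }y\,\}.
\]
All three are subsets of $E$. A map $f\colon X\to X$ is identified with its
graph $\{\,(x,f(x))\mid x\in X\,\}$. Thus $f\subseteq E$ means that $f$ keeps
every point in its $E$-class. Applying such a map to one coordinate of a pair
does not affect whether the pair is in $E$, and we use this without further
comment.

Let $\E=(E,\preceq)$, where $(u,v)\preceq(x,y)$ means that $x\le u$ and
$v\le y$, and let $\Up(\E)$ be the set of up-sets of $\E$. These are known as
weakening relations. The next lemma is standard (cf.~\cite{GJ20,CR25}).

\begin{lem}\label{lem:RL}
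With $\cap$, $\cup$, the product $\cmp$ and the unit $\le$, the set $\Up(\E)$ is
a distributive residuated lattice.
\end{lem}

\begin{proof}
Since $\le$ is reflexive and contained in $E$, a relation $R\subseteq E$ is an
up-set exactly when ${\le}\cmp R=R=R\cmp{\le}$. Hence $\Up(\E)$ is a monoid with
unit $\le$. It is closed under intersections and arbitrary unions, and $\cmp$
distributes over arbitrary unions. So $R\backslash T$ exists: it is the union of
the up-sets $S$ with $R\cmp S\subseteq T$. Likewise $T/R$ is the union of those
with $S\cmp R\subseteq T$.
\end{proof}

\subsection{Constructing the algebra from two involutions}

We first describe when a product lies below the constant $0$ chosen
in~\cite{CR25}.

\begin{lem}\label{lem:zero}
Let $\alpha\subseteq E$ be an order automorphism of $\mathbf X$, and put
\[
0=\alpha\cmp(\le^c)^\smile=\{\,(x,y)\in E\mid y\not\le\alpha(x)\,\}.
\]
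Then $0\in\Up(\E)$, and for all $R,S\in\Up(\E)$,
\begin{equation}\label{eq:zero}
R\cmp S\subseteq 0 \quad\Longleftrightarrow\quad
(y,\alpha(x))\notin S\ \text{ for all }(x,y)\in R.
\end{equation}
\end{lem}

\begin{proof}
If $(u,v)\preceq(x,y)$ and $y\le\alpha(x)$, then
$v\le y\le\alpha(x)\le\alpha(u)$. So $0^c$ is a down-set. Next,
$R\cmp S\not\subseteq 0$ means that there are $(x,y)\in R$ and $(y,z)\in S$ with
$z\le\alpha(x)$. As $S\cmp{\le}=S$, such a $z$ exists exactly when
$(y,\alpha(x))\in S$.
\end{proof}

The following example shows where the two involutions come from.

\begin{ex}
On the chain $\mathbb Z$, the maps $\alpha(x)=x+1$ and $\beta(x)=-x$ satisfy
$\beta=\alpha\cmp\beta\cmp\alpha$. The map $\gamma(x)=\beta(\alpha(x))=-x-1$ is
a second reflection, and the translation $\alpha$ is the product of the two
reflections. We will factorise the linear negations in the same way.
\end{ex}

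\begin{thm}[{\cite[Theorem~3.15]{CR25}}]\label{thm:main}
Suppose that $\alpha\subseteq E$ is an order automorphism of $\mathbf X$, that
$\beta\subseteq E$ is a self-inverse dual order automorphism of $\mathbf X$, and
that $\beta=\alpha\cmp\beta\cmp\alpha$. With
\[
1={\le},\qquad 0=\alpha\cmp(\le^c)^\smile,\qquad
R'=\alpha\cmp\beta\cmp R^c\cmp\beta,
\]
the algebra
$\Dq(\E)=\langle\Up(\E),\cap,\cup,\cmp,1,0,{\sim},{-},{}'\rangle$ is a DqRA. It
is cyclic when $\alpha$ is the identity.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:RL} and~\ref{lem:zero} we have a distributive FL-algebra, to
which we will apply Lemma~\ref{lem:two}. Let $\gamma=\beta\circ\alpha$. This map
is order-reversing and contained in $E$, and
\[
\gamma\circ\gamma=\beta\circ(\alpha\circ\beta\circ\alpha)=\mathrm{id}_X,
\qquad \beta\circ\gamma=\alpha .
\]
Since $\beta$ and $\gamma$ are order-reversing involutions of $\mathbf X$, the
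maps
\[
p(x,y)=(\gamma(x),\beta(y)) \qquad\text{and}\qquad q(x,y)=(\gamma(y),\gamma(x))
\]
are involutions of $E$, with $p$ reversing $\preceq$ and $q$ preserving it. The
definition of $R'$ says that, for $(x,y)\in E$,
\begin{equation}\label{eq:prime}
(x,y)\in R' \quad\Longleftrightarrow\quad p(x,y)\notin R .
\end{equation}
Hence $'$ is an order-reversing involution of $\Up(\E)$. Taking images under
$q$ defines an order-preserving involution $R^\dagger=q[R]$ of $\Up(\E)$.

The relation $R^\dagger$ is the converse of $R$ with its points relabelled by
the bijection $\gamma$. Therefore $(R\cmp S)^\dagger=S^\dagger\cmp R^\dagger$,
which is condition~(i). By~\eqref{eq:prime}, we have $R^\dagger\subseteq S'$
exactly when $p(q(x,y))\notin S$ for all $(x,y)\in R$. But
\[
p(q(x,y))=\big(\gamma(\gamma(y)),\,\beta(\gamma(x))\big)=(y,\alpha(x)),
\]
so by~\eqref{eq:zero} this holds exactly when $R\cmp S\subseteq 0$. This is
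condition~(ii), and so $\Dq(\E)$ is a DqRA.

If $\alpha$ is the identity, then the right-hand side of~\eqref{eq:zero} is
symmetric in $R$ and $S$. Thus $R\cmp S\subseteq 0$ if and only if
$S\cmp R\subseteq 0$, that is, ${\sim}R=-R$.
\end{proof}

\begin{rem}
The same description shows that $\beta=\alpha\cmp\beta\cmp\alpha$ is necessary.
Without this hypothesis $p$ is still a dual order automorphism of $\E$,
and~\eqref{eq:prime} makes $R''$ the preimage of $R$ under $p^2$. An order
automorphism that fixes every principal up-set is the identity. As
$p^2(x,y)=(\gamma^2(x),y)$, the law $R''=R$ therefore forces
$\gamma^2=\mathrm{id}_X$, which is equivalent to the hypothesis.
\end{rem}

The original proof of Theorem~\ref{thm:main} passes through the next result,
which does not mention $\beta$. We did not need it, but it can also be read off
from~\eqref{eq:zero}.

\begin{prop}[{cf.~\cite[Theorem~3.12]{CR25}}]\label{prop:period}
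Let $\alpha$ and $0$ be as in Lemma~\ref{lem:zero}. Then $\Up(\E)$ is a
distributive InFL-algebra. For each $n\geqslant 1$, the iterates ${\sim}^n$ and
${-}^n$ are equal if and only if $\alpha^n=\mathrm{id}_X$.
\end{prop}

\begin{proof}
The map $\sigma(x,y)=(y,\alpha(x))$ is a dual order automorphism of $\E$.
By~\eqref{eq:zero}, $R\cmp S\subseteq 0$ if and only if
$\sigma[R]\cap S=\varnothing$. So ${\sim}R=\sigma[R]^c$ and
$-S=\sigma^{-1}[S]^c$, and these operations are mutually inverse. It follows
that ${\sim}^n={-}^n$ if and only if $\sigma^{2n}$ fixes every up-set, that is,
if and only if $\sigma^{2n}$ is the identity. Finally,
$\sigma^{2n}(x,y)=(\alpha^n(x),\alpha^n(y))$ and $E$ is reflexive.
\end{proof}

\section{Representable distributive quasi relation algebras}\label{sec:rep}

Let $\mathsf{EDqRA}$ be the class of algebras given by Theorem~\ref{thm:main},
and let $\mathsf{FDqRA}$ consist of the \emph{full} ones, those with $E=X^2$.
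In~\cite{CR25} a DqRA is called \emph{representable} if it embeds into a member
of $\mathsf{EDqRA}$ or, equivalently, into a product of full algebras. The
equivalence comes from the theorem below, where $\mathbb I$ and $\mathbb P$
denote closure under isomorphisms and products. With~\eqref{eq:prime} available,
the usual argument for relation algebras (cf.~\cite[Chapter~3]{Mad06}) applies
without calculation.

\begin{thm}[{\cite[Theorem~4.4]{CR25}}]
$\mathbb{IP}(\mathsf{FDqRA})=\mathbb{I}(\mathsf{EDqRA})$.
\end{thm}

\begin{proof}
In the setting of Theorem~\ref{thm:main}, write $E=\bigcup_{i\in I}X_i^2$ with
the sets $X_i$ pairwise disjoint. As $\alpha,\beta\subseteq E$, these maps
restrict to bijections of each $X_i$, and so give a full algebra $\mathbf A_i$
on the subposet $X_i$. As ${\le}\subseteq E$, pairs from different sets $X_i^2$
are incomparable in $\E$. Hence
\[
R\longmapsto (R\cap X_i^2)_{i\in I}
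\]
is a lattice isomorphism from $\Dq(\E)$ onto $\prod_{i\in I}\mathbf A_i$. It
preserves $\cmp$, because $(x,y)\in R$ and $(y,z)\in S$ force $x,y,z$ into the
same $X_i$. It preserves $1$, $0$ and $'$, because for $x,y\in X_i$ the
conditions $x\le y$, $y\not\le\alpha(x)$ and $p(x,y)\notin R$ involve only
points of $X_i$. The linear negations are determined by the order, the product
and $0$, so they are preserved as well.

Conversely, take any family of full algebras, with their base sets $X_i$ made
disjoint. The unions of their posets, of their maps $\alpha_i$ and of their maps
$\beta_i$ satisfy the hypotheses of Theorem~\ref{thm:main} with
$E=\bigcup_{i\in I}X_i^2$. By the first paragraph, the product of the family is
isomorphic to $\Dq(\E)$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

The construction and the theorems reproved here belong to Craig and Robinson.
Defining a De Morgan negation from an involution of points, as
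in~\eqref{eq:prime}, goes back to Bia{\l}ynicki-Birula and Rasiowa~\cite{BR57}.
The frames of~\cite{CJR24,CJR25} likewise encode the negations by maps on
points, and the formulas in the proof of Proposition~\ref{prop:period} have that
form. What we add is the factorisation of $(x,y)\mapsto(y,\alpha(x))$ into the
involutions $p$ and $q$. It reduces the separate verifications of involutivity,
\textsf{(Di)} and \textsf{(Dp)} to the equivalence~\eqref{eq:zero} and the fact
that converse reverses composition.

Craig and Robinson ask in~\cite[Section~6]{CR25} for a way to build qRAs of
binary relations without requiring distributivity. Lemma~\ref{lem:two} does not
use distributivity, so in that setting too it would be enough to exhibit two
involutions satisfying (i) and (ii).

\end{document}
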